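\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand\R{\mathbb{R}}
\newcommand\F{\mathcal{F}}
\newcommand\Cn{\mathcal{C}}
\newcommand\D{\mathcal{D}}
\newcommand\A{\mathcal{A}}
\newcommand\N{\mathcal{N}}
\newcommand\fg{\mathfrak{g}}
\newcommand\fh{\mathfrak{h}}
\newcommand\fn{\mathfrak{n}}
\newcommand\om{\omega}
\newcommand\Om{\Omega}
\newcommand\pa{\partial}
\newcommand\w{\wedge}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\id}{id}

\begin{document}

\title{\bf Local $A_\infty$-Structures on the Filtered Forms\\ of a Symplectic Manifold}
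\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Tsai, Tseng and Yau constructed an $A_\infty$-algebra structure on the elliptic complex of $p$-filtered forms of a symplectic manifold. We determine all unital $A_\infty$-structures on this complex whose operations are differential operators. Up to isotopy, they correspond to a flat connection on a formal line together with a closed series of differential forms. The correspondence holds for every $p$ and every symplectic manifold, and it gives new ring structures on the filtered cohomologies. We then show that the Tsai--Tseng--Yau structure is, up to isotopy, the only commutative one, and the only strictly unital one that is natural under symplectomorphisms. Finally, we show that unless $p$ is half the dimension, no commutative or natural unital product on the complex is associative.
\end{abstract}

\tableofcontents

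\section{Introduction}

The differential forms $\Om=\Om^*(M)$ of a symplectic manifold $(M^{2n},\om)$ are filtered by the powers of $\om$ in their Lefschetz decomposition. Let $F^p\Om$, for $0\le p\le n$, consist of the forms in which no power beyond $\om^p$ occurs. Extending the primitive case $p=0$ of \cite{TY}, Tsai, Tseng and Yau \cite{TTY} arranged two copies of these spaces into an elliptic complex
\begin{equation}\label{complex}
\F:\quad F^p\Om^0\xrightarrow{d_+}\cdots\xrightarrow{d_+}F^p\Om^{n+p}\xrightarrow{-\pa_+\pa_-}\overline{F^p\Om^{n+p}}\xrightarrow{-d_-}\cdots\xrightarrow{-d_-}\overline{F^p\Om^0}~,
\end{equation}
whose cohomology $F^pH$ is made of the kernel and cokernel of $L^{p+1}=\om^{p+1}\w$ on the de Rham cohomology $H(M)$. They proved that $\F$ is an $A_\infty$-algebra. Its product $\times$ contains derivatives, and the failure of associativity is corrected by a trilinear map $m_3$. We call this the \emph{TTY structure}.

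Tanaka and Tseng \cite{TT} showed that the TTY structure is quasi-isomorphic to the cone algebra
\begin{equation}\label{cone}
\Cn=\Om\oplus\theta\,\Om~,\qquad |\theta|=2p+1~,\qquad D\theta=\om^{p+1}~,
\end{equation}
which models an odd sphere bundle when $[\om]$ is integral. Its minimal models and formality were studied by Zhou \cite{Z1,Z2}, and there is a parallel structure on the Rumin complex of a contact manifold \cite{CD,Case}.

These results all concern one particular structure. Yet once derivatives are allowed in a product, many formulas satisfy the Leibniz rule. How many $A_\infty$-structures does the complex \eqref{complex} carry? Does the ring $F^pH$ belong to the symplectic manifold, or to a choice of formula? And could a better formula be associative? We study these questions for \emph{local} operations, meaning those that are differential operators in each argument. Their order is arbitrary, and $M$ need not be compact.

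\medskip
\noindent{\it (1) All local $A_\infty$-structures}

Let $u$ be a formal variable of degree $-2p$, and consider the pairs
\begin{equation}\label{pair}
\nabla=d+\sum_{k\ge2}a_k\,u^k\,\pa_u~,\qquad c=\om^{p+1}u+\sum_{k\ge2}c_k\,u^k~,
\end{equation}
with $a_k\in\Om^{2p(k-1)+1}$ and $c_k\in\Om^{2pk+2}$, that satisfy
\begin{equation}\label{flat}
\nabla^2=0~,\qquad \nabla c=0~.
\end{equation}
We show in Theorem \ref{classification} that each such pair defines a unital local $A_\infty$-structure on $\F$, and that every unital local structure arises in this way up to isotopy. Two pairs give isotopic structures exactly when they differ by a change of the variable $u$ and a $\nabla$-exact change of $c$.

The TTY structure is the single point $(d,\om^{p+1}u)$ of this moduli space, so the existence theorem of \cite{TTY} and the equivalence of \cite{TT} are its simplest case. For $\mathbb{CP}^n$ there is no other point. For the primitive complex of a K3 surface, there are infinitely many parameters. The algebraic model for the theorem is Lazarev's classification of two-cell $A_\infty$-algebras over an evenly graded ring \cite{Laz}, in which a series like $c$ appears but there is no connection.

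We also classify the unital local products themselves (Theorem \ref{products}). Up to homotopy, there is one for each class in $F^pH^{4p+2}$. They all induce the same ring when $M$ has the hard Lefschetz property. In general they do not, even on closed manifolds.

\medskip
\noindent{\it (2) Two characterizations of the TTY structure}

The classification lets us say what is special about the TTY structure. First, it is the only one that is commutative in the $C_\infty$ sense (Theorem \ref{commutative}). Second, any strictly unital $A_\infty$-structure given by the same formulas in all Darboux charts is isotopic to it on every symplectic manifold (Theorem \ref{natural}). The second statement assumes no commutativity, no bound on orders and no homogeneity in $\om$. The difficulty is that the pair attached to such a structure could a priori contain characteristic classes of $M$. We exclude this with the help of Mathieu's description of invariant operators on functions \cite{Mat}.

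\medskip
\noindent{\it (3) The necessity of $m_3$}

For $p=n$ the product $\times$ is associative. For every $p<n$, we prove in Theorem \ref{nonassoc} that a unital local product on $\F$ cannot be associative if it is graded commutative, if it multiplies functions and one-forms in the usual way, or if it is natural. Behind this is a sharp bound (Theorem \ref{ranks}). A local commutative differential graded algebra that starts with the functions and is homotopy equivalent to $\F$ has rank at least
\[
\binom{2n}{k}+\binom{2n}{k-2p-1}
\]
in degree $k$, and only the cone attains the bound in all degrees. One case of the associativity question is left open; see Remark \ref{open}.

\section{Preliminaries}

We first recall the filtered complex and its relation to the cone. We then set up local operations and prove the two lemmas with which we compare them. Throughout, $n\ge1$ and $0\le p\le n$ are fixed, and commutators are graded.

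\subsection{Filtered forms and the cone}

Every form is uniquely a sum of terms $L^rB_s$, where $B_s$ is a primitive $s$-form and $r+s\le n$. The projection $\Pi^p$ onto $F^p\Om$ keeps the terms with $r\le p$. Write $\ell=L^{p+1}$, and let $\ell^-$ discard the terms with $r\le p$ and lower $r$ by $p+1$ in the others. With the reflection $*_r(L^jB_s)=L^{n-j-s}B_s$, we have
\[
\id=\Pi^p+\ell\ell^-~,\qquad \ell^-\ell\ell^-=\ell^-~,\qquad \ker\ell=*_rF^p\Om~.
\]
On primitive forms $d=\pa_++L\pa_-$, where $\pa_\pm$ preserve primitivity, and $\pa_+\pa_-$ acts on $F^p\Om^{n+p}$ by $L^pB\mapsto L^p\pa_+\pa_-B$. The other operators in \eqref{complex} are $d_+=\Pi^pd$ and $d_-=*_r\,d\,*_r$. The space $F^p\Om^k$ is placed in degree $k$, and its barred copy in degree $2n+2p+1-k$. We use this grading on $F^pH$ as well.

The cone \eqref{cone} has the differential $D(\alpha+\theta\beta)=d\alpha+\ell\beta-\theta\,d\beta$. Its graded commutative product, with $\theta^2=0$, is denoted by $\mu$. The next lemma is due to Tanaka and Tseng \cite{TT}. We include a proof in the manner of \cite{Case}.

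\begin{lem}\label{retract}
Define $g:\F\to\Cn$ and $K:\Cn\to\Cn$ by
\[
g(A)=A-\theta\,\ell^-dA~,\qquad g(\bar A)=-\theta*_r\bar A~,\qquad K(\alpha+\theta\beta)=\theta\,\ell^-\alpha~.
\]
Then $g$ is a chain map, and there is a chain map $f:\Cn\to\F$, given by differential operators, with $fg=\id$ and $gf=\id-DK-KD$. Moreover $g(1)=1=f(1)$.
\end{lem}

\begin{proof}
For $A\in F^p\Om^k$ we have $Dg(A)=d_+A+\theta\,d\ell^-dA$. If $k<n+p$, this is $g(d_+A)$, because $dd_+A=-\ell\,d\ell^-dA$ and $\ell^-\ell=\id$ in degree $k-2p<n-p$. If $k=n+p$ and $A=L^pB$, it is $\theta\,\pa_+\pa_-B=g(-\pa_+\pa_-A)$. For barred forms, $Dg(\bar A)=\theta\,d*_r\bar A=g(-d_-\bar A)$.

Since $K^2=0$ and $KDK=K$, the chain map $P=\id-DK-KD$ is a projection onto $\ker K\cap\ker KD$. This space consists of the $\alpha+\theta\beta$ with $\alpha\in F^p\Om$ and $\beta+\ell^-d\alpha\in\ker\ell$. Hence $g$ maps $\F$ isomorphically onto it, with a differential operator as inverse. Set $f=g^{-1}P$.
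\end{proof}

We identify $F^pH$ with $H(\Cn)$. It is a module over $H(M)$, and the map
\[
\rho:F^pH^k\to H^{k-2p-1}(M)~,\qquad [\alpha+\theta\beta]\mapsto[\beta]~,
\]
has image $\ker L^{p+1}$. On an open set where $\om^{p+1}=d\sigma$, the element $\theta'=\theta-\sigma$ is closed, and
\begin{equation}\label{split}
\Cn=\Om\oplus\theta'\Om
\end{equation}
is a direct sum of complexes. On a ball, the cohomology is spanned by $1$ and $\theta'$.

\subsection{Local operations}

By a complex we mean a bounded complex of differential operators between vector bundles on $M$. A multilinear map is \emph{local} if it is a polydifferential operator, of finite order on each compact set. The local $k$-linear maps $A\times\dots\times A\to B$ form a differential graded vector space $\D^k(A;B)$, with $\pa\phi=d\circ\phi-(-1)^{|\phi|}\phi\circ d$. Homotopies are always understood to be local.

\begin{defn}
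Let $B$ be a complex that starts with $B^0=C^\infty(M)$ and has $d1=0$.
\begin{enumerate}
\item A \emph{local product} is a local bilinear map $*$ of degree zero satisfying the Leibniz rule. It is \emph{unital} if left and right multiplication by $1$ are homotopic to the identity.
\item A \emph{local $A_\infty$-structure} is an $A_\infty$-structure $(m_k)$ in which $m_1$ is the given differential and all $m_k$ are local. It is \emph{unital} if $m_2$ is. It is \emph{strictly unital} if $1$ is a unit for $m_2$ and the higher $m_k$ vanish whenever an argument is $1$.
\item An \emph{isotopy} is an $A_\infty$-morphism $(\Phi_k)$ with local components and $\Phi_1=\id$.
\end{enumerate}
\end{defn}

An isotopy changes $m_2$ by $\pm\pa\Phi_2$, so it preserves unitality.

Let $\fg(B)=\prod_{k\ge2}\D^k(B;B)$, where a $k$-linear map of degree $e$ is given degree $e+k-1$. With $\pa$ and the Gerstenhaber bracket, this is a differential graded Lie algebra of coderivations of the bar construction, complete for the filtration by $k-1$. Its Maurer--Cartan elements are the local $A_\infty$-structures, and its gauge group is the group of isotopies. We refer to \cite{Keller,Laz} for the bar construction.

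\subsection{A Poincar\'e lemma for local operators}

The following is the usual Spencer resolution, taken in several arguments. A related statement for the continuous Hochschild complex of $\Om$ is \cite[Theorem 2.3.1]{Ant}.

\begin{lem}\label{poincare}
For any complex $B$, the evaluation $\D^k(\Om;B)\to B$, $\phi\mapsto\phi(1,\dots,1)$, is a quasi-isomorphism.
\end{lem}

\begin{proof}
The degree of the output and the total degree of the inputs make $\D^k(\Om;B)$ a bounded double complex, whose rows have the differential $\phi\mapsto\pm\phi\circ d$. The evaluation is surjective, and its kernel is a double subcomplex.

In a coordinate chart, the operators of finite order in the $j$-th row form the space $B^j\otimes S^{\otimes k}$, where $S$ is the graded dual of the complex of forms with polynomial coefficients. The cohomology of $S$ is one-dimensional and is detected on the function $1$. So the rows of the kernel are exact in charts. The row differential commutes with multiplying the output by a function, so a partition of unity makes them exact on $M$. Hence the kernel is acyclic.
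\end{proof}

Let $\D^k_\Om\subset\D^k(\Cn;\Cn)$ be the subcomplex of maps that are $\Om$-linear in each argument, with the Koszul signs. Such a map is freely determined by its values on strings of $1$'s and $\theta$'s.

\begin{cor}\label{linear}
The inclusion $\D^k_\Om\subset\D^k(\Cn;\Cn)$ is a quasi-isomorphism.
\end{cor}

\begin{proof}
Filter both sides by the subcomplexes of maps that vanish when fewer than $t$ arguments lie in $\theta\Om$ and the rest lie in $\Om$. The filtration is finite. On its quotients, the inclusion is a sum of shifts of a map $\Cn\to\D^k(\Om;\Cn)$ that is right inverse to the evaluation.
\end{proof}

\subsection{Comparing Maurer--Cartan elements}

We use the following form of the theorem of Goldman and Millson \cite{GM}.

\begin{lem}\label{gm}
Let $\fh=\fh_1\supset\fh_2\supset\cdots$ be a differential graded Lie algebra with a complete filtration by subcomplexes such that $[\fh_i,\fh_j]\subset\fh_{i+j}$. Let $\fn$ be a closed differential subalgebra, and put $\fn_k=\fn\cap\fh_k$. Suppose each complex $\mathfrak q_k=\fh_k/(\fn_k+\fh_{k+1})$ has no cohomology in degrees $0$ and $1$. Then $\fn\subset\fh$ induces a bijection on gauge classes of Maurer--Cartan elements.
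\end{lem}

\begin{proof}
For $y\in\fh_k$ of degree zero, $e^y\cdot x\equiv x-dy$ modulo $\fh_{k+1}$. If a Maurer--Cartan element lies in $\fn+\fh_k$, its class in $\mathfrak q_k$ is closed, hence exact. So some $e^y$ with $y\in\fh_k$ moves it into $\fn+\fh_{k+1}$. These transformations converge, which proves surjectivity.

Suppose next that $x,x'\in\fn$ and $x'=e^y\cdot x$ with $y\in\fh_k$. Then $y$ is closed in $\mathfrak q_k$, so $y\equiv y'+dv$ modulo $\fh_{k+1}$, with $y'\in\fn_k$ and $v\in\fh_k$. The element $e^{dv+[x,v]}$ fixes $x$. Hence $e^{-y'}e^ye^{-dv-[x,v]}$ lies in $\exp\fh_{k+1}$ and carries $x$ to $e^{-y'}\cdot x'$. Iterating, we obtain in the limit a gauge transformation of $\fn$ that carries $x'$ to $x$.
\end{proof}

\section{Local $A_\infty$-structures on filtered forms}

\subsection{Classification}

Let $\Om[[u]]$ be the graded commutative algebra of power series in a variable of degree $-2p$.

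\begin{defn}
A \emph{flat pair} is a pair $(\nabla,c)$ as in \eqref{pair} that satisfies \eqref{flat}. We declare it \emph{equivalent} to
\begin{equation}\label{equiv}
\big(\varphi\nabla\varphi^{-1},\ \varphi(c+\nabla b)\big)
\end{equation}
for any $b\in u^2\Om[[u]]$ of degree one and any continuous graded $\Om$-algebra automorphism $\varphi$ with $\varphi(u)-u\in u^2\Om[[u]]$. The \emph{standard pair} is $(d,\om^{p+1}u)$.
\end{defn}

\begin{thm}\label{classification}
On any symplectic manifold $(M^{2n},\om)$ and for any $0\le p\le n$, the isotopy classes of unital local $A_\infty$-structures on $\F$ are in canonical bijection with the equivalence classes of flat pairs.
\end{thm}

\begin{proof}
We proceed in four steps.

\medskip
(1) \emph{Passing to the cone.} Define $\iota:\fg(\F)\to\fg(\Cn)$ by $\iota(\phi)=g\circ\phi\circ f^{\otimes k}$. Since $fg=\id$, this is an injective homomorphism of differential graded Lie algebras. Since $gf$ is homotopic to the identity, it is a homotopy equivalence for each $k$. By Lemma \ref{gm}, it is a bijection on isotopy classes. The structure $\iota(m)$ is unital exactly when $m$ is, and $g:(\F,m)\to(\Cn,\iota(m))$ is a strict morphism.

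\medskip
(2) \emph{Passing to $\Om$-linear structures.} By Corollary \ref{linear} and Lemma \ref{gm}, we may replace $\fg(\Cn)$ by its subalgebra $\fg_\Om=\prod_{k\ge2}\D^k_\Om$.

We describe $\fg_\Om$ in the dual variables of \cite[Section 3]{Laz}. Let $\tau$ and $u$, of degrees $1$ and $-2p$, be dual to the suspensions of $1$ and $\theta$, and let $T=\R\langle\tau,u\rangle$ be the free associative algebra. Then $\fg_\Om$ consists of the formal sums of derivations
\[
\alpha\,w\,\pa_\tau~,\qquad \alpha\,w\,\pa_u~,
\]
where $\alpha\in\Om$ and $w$ is a word of length at least two. Here $w\pa_\tau$ sends $\tau$ to $w$ and $u$ to $0$, and likewise for $w\pa_u$. With a suitable choice of the signs of $\tau$ and $u$, the differential is $d+[\om^{p+1}u\pa_\tau,\,\cdot\,]$ and the product $\mu$ is
\[
Q_0=\tau^2\pa_\tau+[\tau,u]\,\pa_u~.
\]

\medskip
(3) \emph{Normal form.} If $\alpha$ has degree $j$ and $w$ contains $t$ letters $u$, set
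\[
\nu(\alpha w\pa_\tau)=j+t~,\qquad \nu(\alpha w\pa_u)=j+t-1~.
\]
The bracket adds $\nu$, the differential raises it, and $\nu(Q_0)=0$. The terms with $\nu\le0$ are of three kinds: $\tau^s\pa_\tau$ with $j=0$, of degree $s-1$; $\tau^su\tau^{s'}\pa_u$ with $j=0$, of degree $s+s'$; and $\tau^s\pa_u$ with $j\le1$, of degree at least two. So none has degree zero. Those of degree one are the multiples of $\tau^2\pa_\tau$, $\tau u\pa_u$ and $u\tau\pa_u$ by functions.

These three functions record $m_2(1,1)$ and the $\theta$-components of $m_2(1,\theta)$ and $m_2(\theta,1)$. In a unital structure, $1$ acts as the identity on the cohomology of every ball, so by \eqref{split} they are the same as for $\mu$.

Let $\fh\subset\fg_\Om$ be the part with $\nu\ge1$, with the differential twisted by $Q_0$. It is complete for the filtration by $\nu$, since only finitely many words occur for a given degree and a given $\nu$. We have shown that it contains all of $\fg^0_\Om$, and that each unital structure is $Q_0$ plus a Maurer--Cartan element of $\fh$. Let
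\[
\fn=u^2\Om[[u]]\,\pa_\tau\oplus u^2\Om[[u]]\,\pa_u\subset\fh~.
\]
We verify the hypothesis of Lemma \ref{gm}. The differential on the graded quotients of $\fh$ is $\delta=[Q_0,\,\cdot\,]$. Put $Q'=Q_0-[\tau,\,\cdot\,]$, so that $Q'\tau=-\tau^2$ and $Q'u=0$. Evaluating on $\tau$ and $u$ gives
\[
\delta(w\pa_\tau)=(Q'w)\pa_\tau+(-1)^{|w|}[w,u]\pa_u~,\qquad \delta(w\pa_u)=(Q'w)\pa_u~.
\]
In particular $\delta\fn=0$, and $\fn$ is a differential subalgebra.

Under $Q'$, the words with $t$ letters $u$ span the complex $\R[\tau]^{\otimes(t+1)}$. As $Q'\tau^s$ is $-\tau^{s+1}$ for odd $s$ and zero for even $s$, its cohomology is spanned by $u^t$. Thus $T'=T/\R[u]$ is acyclic, and so is $(T'\pa_\tau\oplus T'\pa_u,\delta)$. The only word of length less than two in $T'$ is $\tau$. Hence the subcomplex of length at least two has cohomology spanned by $\delta(\tau\pa_\tau)$ and $\delta(\tau\pa_u)$. The second class has degree $2p+2$. The first has degree one and $\nu=0$, so it occurs in $\fh$ only multiplied by a form of positive degree. The graded quotients of $\fh/\fn$ therefore have no cohomology below degree two, and Lemma \ref{gm} applies.

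\medskip
(4) \emph{Flat pairs.} An element of $\fn$ of degree one gives the total derivation
\begin{equation}\label{normal}
Q|_\Om=d~,\qquad Q\tau=\tau^2+c~,\qquad Qu=[\tau,u]+a~,
\end{equation}
with $c$ and $\nabla=d+a\pa_u$ as in \eqref{pair}. The operations coming from $\fn$ vanish when an argument is $1$, so all structures of this form are strictly unital. For $v\in\Om[[u]]$ we have $Qv=[\tau,v]+\nabla v$. It follows that
\[
Q^2\tau=[c,\tau]+[\tau,c]+\nabla c=\nabla c~,\qquad Q^2u=\nabla a=\nabla^2u~.
\]
So $Q^2=0$ is exactly \eqref{flat}. The gauge group of $\fn$ consists of the composites of a substitution $\tau\mapsto\tau-b$ and a substitution $u\mapsto\varphi(u)$. Since $b^2=0$, we have $Q(\tau+b)=(\tau+b)^2+c+\nabla b$. Conjugation by these substitutions is therefore \eqref{equiv}.
\end{proof}

Concretely, $m$ corresponds to $(\nabla,c)$ when $\iota(m)$ is isotopic to \eqref{normal}. The standard pair gives the cone algebra $(\Cn,\mu)$.

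\begin{cor}
\begin{enumerate}
\item If $F^pH^{2pk+2}=0$ for all $k\ge2$, then $\F$ has only one unital local $A_\infty$-structure up to isotopy. This is the case when $p=n$, and for all $p$ when $M=\mathbb{CP}^n$.
\item If $p=0$ and $M$ is closed and connected with $b_1(M)=0$, the isotopy classes are in bijection with $\prod_{k\ge2}H^2(M)/\R[\om]$.
\end{enumerate}
\end{cor}

\begin{proof}
Suppose a flat pair is standard modulo $u^k$. Then \eqref{flat} gives $D(c_k+\theta a_k)=0$, and the equivalence with $b=b_ku^k$ and $\varphi(u)=u+\varphi_ku^k$ changes $c_k+\theta a_k$ by $D(b_k+\theta\varphi_k)$. This proves the first part by induction on $k$.

In the second part, the lowest coefficient of $a$ is always a closed one-form, so we can arrange $\nabla=d$ in the same way. What remains is a series $[\om]u+\sum_k[c_k]u^k$ in $H^2(M)$, up to substitutions $\varphi$ with constant coefficients. Exactly one substitution puts all the $[c_k]$ in a given complement of $\R[\om]$.
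\end{proof}

\subsection{Ring structures on the filtered cohomologies}

We next consider products alone, with no assumption of associativity.

\begin{thm}\label{products}
The homotopy classes of unital local products on $\F$ are in bijection with the classes $\kappa\in F^pH^{4p+2}$. A product is graded commutative up to homotopy if and only if $\kappa=0$. The product with class $\kappa$ induces on $F^pH$ the multiplication
\begin{equation}\label{ring}
x*y=x\times y+(-1)^{|x|+1}\,\kappa\,\rho(x)\,\rho(y)~.
\end{equation}
\end{thm}

\begin{proof}
By Lemma \ref{retract} and Corollary \ref{linear}, we may work with $\Om$-bilinear products $\mu+X$ on $\Cn$ and with $\Om$-linear homotopies. Unitality says that $X(1,\cdot)=\pa h$ and $X(\cdot,1)=\pa h'$, where $h(1)=h'(1)=0$ for degree reasons. Choose $Y\in\D^2_\Om$ with $Y(1,\cdot)=h$ and $Y(\cdot,1)=h'$. After subtracting $\pa Y$, we may assume that $X$ vanishes when an argument is $1$. It is then determined by $\kappa=X(\theta,\theta)$, and the Leibniz rule says that $D\kappa=0$.

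If $\kappa$ is exact, so is $X$. Conversely, let $X=\pa Y$. Then $y=Y(1,\theta)-Y(\theta,1)$ is a closed $2p$-form, and
\[
\kappa=DY(\theta,\theta)+\om^{p+1}y=D\big(Y(\theta,\theta)+\theta y\big)~.
\]
This gives the bijection. Passing to the graded opposite product replaces $\kappa$ by $-\kappa$, which proves the second claim. In particular, the graded commutative product $\times$ has $\kappa=0$. Finally, $X(\theta\beta,\theta\beta')=(-1)^{|\beta|}\kappa\beta\beta'$ gives \eqref{ring}.
\end{proof}

For the structure attached to a flat pair, $\kappa$ is the class of $c_2+\theta a_2$ up to sign.

\begin{cor}
If $M$ has the hard Lefschetz property, every unital local product on $\F$ induces the product $\times$ on $F^pH$.
\end{cor}

\begin{proof}
The map $L^{p+1}$ is injective on $H^j(M)$ for $j<n-p$. So $\rho(x)$ and $\rho(y)$ can both be nonzero only if $|x|,|y|\ge n+p+1$, and then $|x|+|y|$ exceeds the top degree of $\F$.
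\end{proof}

\subsection{Examples}

\subsubsection{Exact symplectic manifolds}

If $\om$ is exact, then $F^pH=H(M)\oplus\theta'H(M)$. Any closed $(4p+2)$-form $\chi$ gives a flat pair $(d,\om^{p+1}u+\chi u^2)$, for which $\theta'*\theta'=\pm[\chi]$. On $T^*S^{4p+2}$ with $[\chi]\ne0$, the ring is $\R[\theta']/(\theta'^4)$ with a generator of odd degree. It is not graded commutative.

For $p=0$, taking $\chi$ to be a first Chern form gives an isotopy class attached canonically to any symplectic manifold. Unlike the TTY structure, it does not depend only on $[\om]$. For instance, by Gromov's h-principle \cite{Gro}, $S^2\times\R^4$ has exact symplectic forms with zero and with nonzero first Chern class. Their cone algebras are isomorphic, while the new ring is graded commutative only for the first.

\subsubsection{A closed six-manifold}

Let $M$ be the product of the Kodaira--Thurston manifold with $T^2$. It has a coframe $e_1,\dots,e_6$ with $de_4=e_2e_3$ and the other $e_i$ closed. Take $\om=e_1e_2+e_3e_4+e_5e_6$ and $p=1$. Then
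\[
\nabla=d+e_2e_4e_6\,u^2\pa_u~,\qquad c=\om^2u
\]
is a flat pair. Since $\om^2e_3=-2d(e_1e_4e_5e_6)$ and $\om^2e_1e_5=0$, there are classes $x,y\in F^1H$ with $\rho(x)=[e_3]$ and $\rho(y)=[e_1e_5]$. The last term of \eqref{ring} is $\pm[\theta e_1\cdots e_6]\ne0$. So $x$ and $y$ do not graded commute, and this ring is not isomorphic to the one in \cite{TTY}.

\section{Uniqueness of the Tsai--Tseng--Yau structure}

We recall from \cite[Section 5]{TTY} what we need about the TTY structure. It is local, and $m_2=\times$ is graded commutative with unit $1$. The maps $m_k$ vanish for $k\ge4$. For unbarred arguments of total degree at least $n+p+2$,
\begin{equation}\label{m3}
m_3(A,A',A'')=\Pi^p*_r\big(A\w\ell^-(A'\w A'')-\ell^-(A\w A')\w A''\big)~,
\end{equation}
and $m_3=0$ otherwise.

\subsection{Commutative structures}

A \emph{$C_\infty$-structure} is an $A_\infty$-structure whose operations vanish on signed shuffles of their arguments. A $C_\infty$-isotopy is defined in the same way.

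\begin{thm}\label{commutative}
The TTY structure is a $C_\infty$-structure, and it corresponds to the standard pair. Every unital local $C_\infty$-structure on $\F$ is $C_\infty$-isotopic to it.
\end{thm}

\begin{proof}
Suppressing Koszul signs, write \eqref{m3} as $m_3(x,y,z)=[x]-[z]$, where $[x]$ is the term in which $x$ stands outside $\ell^-$. The two shuffle sums are
\begin{align*}
m_3(x,y,z)-m_3(y,x,z)+m_3(y,z,x)&=[x]-[z]-[y]+[z]+[y]-[x]=0~,\\
m_3(x,y,z)-m_3(x,z,y)+m_3(z,x,y)&=[x]-[z]-[x]+[y]+[z]-[y]=0~.
\end{align*}
So the TTY structure is $C_\infty$.

Now repeat the proof of Theorem \ref{classification} with the Lie subalgebras of maps that vanish on shuffles. For each $k$, these maps are cut out by an idempotent of the semisimple algebra $\R[S_k]$. The inclusions in steps (1) and (2) commute with permutations, so they remain quasi-isomorphisms. In step (3), $T$ is replaced by the free graded Lie algebra $\mathbb L$ on $\tau$ and $u$. As $u$ is even, $[u,u]=0$, and $\fn$ is replaced by zero. The complex $T'$ is replaced by $\mathbb L/\R u$. This is a direct summand of $T'$, because the symmetrization isomorphism $\operatorname{Sym}\mathbb L\to T$ commutes with $Q'$ and carries $\operatorname{Sym}(\R u)$ onto $\R[u]$. Hence it is acyclic.

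It follows that there is just one class, that of $\mu$.
\end{proof}

\subsection{Natural structures}

A local operation is \emph{natural} if it is given by one formula, with constant coefficients, in all Darboux charts of all symplectic manifolds of dimension $2n$.

\begin{thm}\label{natural}
Let $m$ be a strictly unital $A_\infty$-structure on $\F$ whose operations are natural. Then on every symplectic manifold of dimension $2n$, it is isotopic to the TTY structure.
\end{thm}

The isotopy is local, but we do not claim that it is natural. The proof has three parts. We give a criterion for a structure to be standard, we find an algebra in which the obstructions to that criterion live, and we compute its cohomology.

\subsubsection{A criterion near the diagonal}

Let $\tilde\Om$ be the algebra of germs of forms along the diagonal $\Delta:M\to M\times M$. Write $d=d_1+d_2$, and let $\om_1,\om_2$ be the two pull-backs of $\om$. We let $\Om$ act on $\tilde\Om$ through the \emph{first} factor, and we let local operators act in the \emph{second} variable. They are then $\Om$-linear and commute with $d_1$, in the graded sense.

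In the same way we obtain complexes $\tilde\F$ and $\tilde\Cn=\tilde\Om\oplus\theta\tilde\Om$, with $D\theta=\om_2^{p+1}$ and with $d_1$ included in the differential. The maps $f,g,K$, local $A_\infty$-structures and isotopies all extend to them. Since a tubular neighborhood retracts onto the diagonal, both complexes have cohomology $F^pH$.

For the same reason, $\om_2-\om_1=d\eta$ for some $\eta$ with $\Delta^*\eta=0$. Write $\eta=\gamma+\lambda$, where $\gamma$ involves the differentials of the first factor and $\lambda$ those of the second. Then
\begin{equation}\label{descent}
d_2\lambda=\om_2~,\qquad d_1\lambda=-d_2\gamma~,\qquad d_1\gamma=-\om_1~.
\end{equation}
The element
\begin{equation}\label{Theta}
\Theta=\theta-\eta\sum_{i=0}^p\om_1^i\,\om_2^{p-i}
\end{equation}
satisfies $D\Theta=\om_1^{p+1}$ and $\Delta^*\Theta=\theta$. The operator $\ell^-$ kills forms of degree at most $2p+1$ in the second variable, so $K\Theta=KD\Theta=0$. Hence $\Theta=gX_1$, where $X_1=f\Theta$ and $m_1X_1=\om_1^{p+1}\cdot1$.

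Let $\hat m_j$ be the operations $m_j$ transported to the suspension, where the equations below carry no signs. Equation \eqref{wmc} is of the type satisfied by weak bounding cochains in \cite{FOOO}.

\begin{lem}\label{criterion}
Let $m$ be a strictly unital local $A_\infty$-structure on $\F$. Suppose that a series $X=uX_1+u^2X_2+\cdots$, with $X_k\in\tilde\F^{2pk+1}$, satisfies
\begin{equation}\label{wmc}
\sum_{j\ge1}\hat m_j(X,\dots,X)=u\,\hat m_1X_1~.
\end{equation}
Then $m$ corresponds to the standard pair.
\end{lem}

\begin{proof}
Define $\Om$-multilinear maps $\Phi_k$ from $\Cn$ to $\tilde\F$, on the suspensions, by $\Phi_1(1)=1$ and $\Phi_k(\theta,\dots,\theta)=X_k$, and by zero on all other strings of $1$'s and $\theta$'s. They form an $A_\infty$-morphism $(\Cn,\mu)\to(\tilde\F,m)$. Indeed, the morphism equations hold on strings containing $1$ because both units are strict. On strings of $\theta$'s they reduce to $m_1X_1=\om_1^{p+1}\cdot1$ and \eqref{wmc}, because $\theta^2=0$ and $D\theta$ is an $\Om$-multiple of $1$.

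Let $\Psi$ be an isotopy from $\iota(m)$ to an $\Om$-multilinear structure $m'$. The extension of $m'$ to $\tilde\Cn$ is $\tilde\Om$-multilinear, so $\Delta^*:(\tilde\Cn,m')\to(\Cn,m')$ is a strict morphism. The composite $\Delta^*\circ\Psi\circ g\circ\Phi$ is $\Om$-multilinear, and its first component fixes $1$ and $\theta$. It is thus an isotopy from $\mu$ to $m'$.
\end{proof}

\subsubsection{Natural expressions in $\lambda$ and $\gamma$}

In the second variable, $\lambda$ is a primitive of the symplectic form and $\gamma$ behaves as an anticommuting function. Consider accordingly the free graded commutative algebra on the generators
\[
G_I\ \ (|I|\ge1,\ \text{degree }0)~,\qquad \gamma_I\ \ (|I|\ge0,\ \text{degree }1)~,\qquad dx_1,\dots,dx_{2n}\ \ (\text{degree }1)~,
\]
where $I$ is a multi-index. The \emph{weight} of a monomial is its number of factors $G_I$ and $\gamma_I$.

In a Darboux chart, substitute for the $G_I$ the symmetrized derivatives of the components of a primitive $\lambda=\sum G_i\,dx_i$ of $\om$. At a point these are free coordinates on the jets of $\lambda$, since $d\lambda$ is constant. Substitute for the $\gamma_I$ the derivatives of functions $h_1,\dots,h_r$, and alternate. An element with $r$ factors $\gamma_I$ is then the same as a form-valued operator $A(\lambda;h_1,\dots,h_r)$ that is polynomial in $\lambda$ and alternating multilinear in the $h_i$.

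Let $\N$ be the subalgebra of elements whose operator does not depend on the chart. Let $\A=\N[z]$, where $z$ has degree two and weight zero, and let $\A_k$ be the part of weight at most $k$. It carries the differential $d=d_1+d_2$, where $d_2$ is the exterior derivative and
\[
d_1G_I=\gamma_I~,\qquad d_1\gamma_\emptyset=-z~,\qquad d_1\gamma_I=0\ \ (|I|\ge1)~,\qquad d_1z=d_1(dx_i)=0~.
\]
The derivation $d_1$ preserves $\A$, as it consists of varying $\lambda$ by an exact form and of substituting the function $1$. It commutes with partial derivatives. Natural operations act on $\A$ and are subadditive on weights. By \eqref{descent}, substituting our $\lambda$ and $\gamma$, with $z\mapsto\om_1$, gives a chain map $\A\to\tilde\Om$ that commutes with all natural operations.

Consider a change of Darboux chart centered at a point. It fixes $\gamma_\emptyset$ and transforms the other $\gamma_I$ linearly among themselves. The $G_I$ undergo the same linear transformation plus constants, because two primitives of $\om$ differ locally by some $dG$. Let $\bar\N_k$ be the space of elements of weight exactly $k$ that are invariant when these constants are dropped. Equivalently, they are the natural operators $\bar A(G;h_1,\dots,h_r)$ in which $G_I=\pa^IG$ for a function $G$. The weight $k$ part of an element of $\A_k$ lies in $\bar\N_k[z]$. The following converse is proved in Appendix \ref{app}.

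\begin{lem}\label{lift}
An element of $\bar\N_k$ is the weight $k$ part of an element of $\N\cap\A_k$, provided that $k\le n$ or that its degree is at most one.
\end{lem}

\begin{prop}\label{cohomology}
Let $k\ge1$. A cocycle of $\A_k$ is cohomologous in $\A_k$ to a polynomial in $\om$, provided that $k\le n$ or that its degree is at most two.
\end{prop}

\begin{proof}
Let $k\ge2$, and let $\bar d=\bar d_1+\bar d_2$ be the part of $d$ that preserves weight. Let $S$ be the derivation with $S\gamma_I=G_I$ for $|I|\ge1$ that kills the other generators. It commutes with the linear transformations above, so it preserves $\bar\N_k[z]$. The operator $\bar d_1S+S\bar d_1$ counts the factors $G_I$ and $\gamma_I$ with $|I|\ge1$. As $\gamma_\emptyset^2=0$, its eigenvalues on $\bar\N_k[z]$ are $k$ and $k-1$. So $\bar\N_k[z]$ is acyclic for $\bar d_1$. It is then acyclic for $\bar d$, since the degree in the $dx_i$ is bounded.

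The weight $k$ part of our cocycle is thus $\bar d\bar A$ for some $\bar A$. Lifting $\bar A$ by Lemma \ref{lift} and subtracting a coboundary, we lower the weight. We are reduced to $k=1$.

By the invariant theory of the linear symplectic group, $\A_1$ has the following basis over $\R[z]$, where $\gamma=\gamma_\emptyset$ and $\eta=\gamma+\lambda$:
\[
\om^i,\ \ \eta\,\om^i\quad(0\le i\le n)~,\qquad \lambda\,\om^i,\ \ d_2\gamma\,\om^i\quad(0\le i<n)~.
\]
Since $d\eta=\om-z$, the first two families span a subcomplex with cohomology $\R[\om]/(\om^{n+1})$. The quotient is acyclic, because $d\lambda=\om-d_2\gamma$.
\end{proof}

\subsubsection{Vanishing of the obstructions}

\begin{proof}[Proof of Theorem \ref{natural}]
We solve \eqref{wmc} order by order in $u$. The maps $f$ and $g$ are natural, so $m$ makes $f(\A\oplus\theta\A)$ an $A_\infty$-algebra over $\R[z]$, which maps to $\tilde\F$. By \eqref{Theta}, $X_1$ comes from $f(\A_1\oplus\theta\A_1)$.

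Let $k\ge2$, and suppose that elements $X_i\in f(\A_i\oplus\theta\A_i)$, for $i<k$, solve \eqref{wmc} modulo $u^k$. With $X=\sum_{i<k}u^iX_i$, write
\[
E=\sum_j\hat m_j(X,\dots,X)=u\,\hat m_1X_1+u^kE_k+\cdots~.
\]
Then $E_k$ has degree $2pk+2$ and weight at most $k$. The $A_\infty$-relations give $\sum\hat m_j(X,\dots,E,\dots,X)=0$. The term $\hat m_1X_1=\pm z^{p+1}\cdot1$ does not contribute to this sum, since the unit is strict. Hence $E_k$ is closed, and $X_k$ exists if $E_k$ is exact in $f(\A_k\oplus\theta\A_k)$.

Assume that $k\le n$ or $p=0$, and write $gE_k=\alpha+\theta\beta$. The cocycle $\beta$ has odd degree, so it is exact by Proposition \ref{cohomology}. Up to a coboundary we may then take $\beta=0$. By the same proposition, $\alpha$ is cohomologous to a multiple of $\om^{pk+1}=D(\theta\om^{p(k-1)})$. So $gE_k$ is exact, and so is $E_k=fgE_k$.

For $p=0$ this constructs all the $X_k$. For $p\ge1$, it constructs $X_1,\dots,X_n$. We map these to $\tilde\F$ and continue the induction there. For $k>n$, the cocycle $E_k$ has degree $2pk+2>2n+2p+1$, where $H(\tilde\F)=F^pH$ vanishes. Thus \eqref{wmc} has a solution in all cases. Lemma \ref{criterion} and Theorem \ref{commutative} finish the proof.
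\end{proof}

\section{Non-associativity of local products}

By the theorem of Tanaka and Tseng, the TTY product becomes associative once $\F$ is enlarged to the cone. We now show that the whole enlargement is needed. The situation resembles that of free resolutions in commutative algebra. There, an associative commutative multiplication forces binomial lower bounds on ranks \cite{BE}, and a minimal resolution need not carry one \cite{Av}.

\subsection{The smallest associative model}

\begin{lem}\label{functions}
An associative unital local product restricts to the pointwise product on functions.
\end{lem}

\begin{proof}
On a relatively compact open set, let $s$ be the largest order of the scalar operators $h*(\,\cdot\,)$. If $h$ attains it, then $(h*h)*(\,\cdot\,)$ has order $2s$. So $s=0$, and the same holds on the other side. Thus $h*h'=(1*1)hh'$, and $1*1=1$ by unitality.
\end{proof}

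\begin{lem}\label{jets}
Let $J:\Gamma(E)\to\Gamma(E')$ and $q:\Gamma(E')\to\Gamma(E)$ be differential operators with $qJ=\id$. Then $\rk E\le\rk E'$. If the ranks are equal, then $Jq=\id$.
\end{lem}

\begin{proof}
Let $N_l$ be the dimension of the space of $l$-jets of functions at a point, and let $s$ bound the order of $q$ nearby. The $l$-jet of $Je$ determines the $(l-s)$-jet of $e$. So the $l$-jets of the sections $Je$ fill a space of dimension at least $N_{l-s}\rk E$. As $N_{l-s}/N_l\to1$, the inequality follows.

If $\id-Jq\ne0$, take a nonzero scalar component of it, of order $s'$, and a point where its principal symbol is nonzero. This component maps $l$-jets onto the $(l-s')$-jets of functions, and it kills the jets of all $Je$. The same count now gives $\rk E'\ge\rk E+1$.
\end{proof}

\begin{thm}\label{ranks}
Let $B$ be a complex that starts with $B^0=C^\infty(M)$ and admits a local homotopy equivalence $\F\to B$ sending $1$ to $1$. Suppose $B$ has an associative unital local product with $h*dh'=dh'*h$ for all functions $h,h'$. Then for every $k$,
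\[
\rk B^k\ \ge\ \rk\Cn^k=\binom{2n}{k}+\binom{2n}{k-2p-1}~.
\]
If equality holds for all $k$ and the product is graded commutative, then $B$ is isomorphic to $(\Cn,\mu)$ as a differential graded algebra, by a differential operator with differential inverse.
\end{thm}

\begin{proof}
We first map $\Om$ to $B$. By Lemma \ref{functions}, functions commute with each other. Differentiating the hypothesis shows that their differentials anticommute. In a chart, the operator $h\mapsto dh-\sum\pa_ih*dx_i$ is a derivation that kills the coordinates. It kills all polynomials, so it vanishes. Therefore
\[
j(h\,dx_{i_1}\w\dots\w dx_{i_k})=h*dx_{i_1}*\dots*dx_{i_k}
\]
is a homomorphism of differential graded algebras. It is the only one extending the identity on functions, so it is defined on all of $M$.

Next we extend $j$ to the cone. Let $\phi:\Cn\to B$ be a homotopy equivalence with $\phi(1)=1$, and let $\psi$ be a homotopy inverse. By Lemma \ref{poincare}, $j-\phi|_\Om=dY+Yd$ for a local operator $Y$. The element $\vartheta=\phi(\theta)+Y(\om^{p+1})$ satisfies $d\vartheta=j(\om^{p+1})$. Hence
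\[
J(\alpha+\theta\beta)=j(\alpha)+\vartheta*j(\beta)
\]
is a chain map $\Cn\to B$, and $J(x\beta)=J(x)*j(\beta)$ for $x\in\Cn$ and $\beta\in\Om$.

Now restrict to a ball and use the splitting \eqref{split}. We have $J(1)=\phi(1)$, and
\[
J(\theta')=\big(\vartheta-j(\sigma)\big)*1=\big(\phi(\theta')-dY\sigma\big)*1
\]
is cohomologous to $\phi(\theta')$. Applying Lemma \ref{poincare} to each summand of \eqref{split}, we find that $\psi J$ is homotopic to the identity.

Write $\psi=\psi_0+\theta'\psi_1$. Integration by parts defines differential operators $q_0,q_1:B\to\Om$ such that
\[
\int q_i(e)\w\beta=\int\psi_i\big(e*j(\beta)\big)
\]
for all compactly supported forms $\beta$ of the appropriate degree. Put $q=q_0+\theta'q_1$. A compactly supported form $v$ of top degree is closed, so $\psi J$ changes $v$ and $\theta'v$ only by differentials of compactly supported elements. Taking $v=\alpha\w\beta$, we get $q_0J(\alpha)=\alpha$ and $q_1J(\theta'\alpha)=\alpha$. Also $q_1J(\alpha)=0$, since in that case $\alpha\w\beta$ has degree $2n+2p+1$. So $qJ$ is triangular with identities on the diagonal, and $J$ has a differential left inverse on the ball.

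Lemma \ref{jets} gives the inequality. In the case of equality, it shows that $J$ has differential inverses on balls, and these agree on overlaps. If $B$ is graded commutative, then $\vartheta*\vartheta=0$ and $J$ is multiplicative.
\end{proof}

\subsection{Products on filtered forms}

\begin{thm}\label{nonassoc}
Let $p<n$. A unital local product $*$ on $\F$ is not associative if one of the following holds on some nonempty open set:
\begin{enumerate}
\item functions commute with exact one-forms, as they do when $*$ is graded commutative;
\item $h*\alpha=h\alpha$ for all functions $h$ and one-forms $\alpha$;
\item $*$ has constant coefficients in some Darboux chart, as it does when it is natural.
\end{enumerate}
In particular, every local $A_\infty$-structure with such a product has $m_3\ne0$.
\end{thm}

\begin{proof}
Restrict to the open set, and suppose that $*$ is associative. Since $p<n$, we have $\F^{2p+1}=\Om^{2p+1}$, whose rank is one less than Theorem \ref{ranks} allows. This settles the first case. In the second case, Lemma \ref{functions} gives $dh'*h=d(h'h)-h'*dh=h\,dh'$, so the first case applies.

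In the third case we work with polynomial sections in the chart. We first claim that $1*v=v$ for constant $v\in\F^k$ with $k\le n+p$. This is true for $k=0$. For $k\ge1$, applying $\Pi^p$ to a linear primitive of $v$ shows that $v=d_+w$, where $w=\sum x_iw_i$ with $w_i$ constant. By induction $1*w-w$ is constant, so $1*v=d_+(1*w)=v$. It follows that for any polynomial $h$,
\begin{equation}\label{triangular}
h*v=hv+(\text{terms of lower polynomial degree})~.
\end{equation}

Now let $v\in\F^{n+p}$ be constant. The operator $\pa_+\pa_-$ is homogeneous of second order, so it kills $v$ and $x_i*v$. By the Leibniz rule, $dx_i*v=0$ for all $i$. Let $h$ be a quadratic polynomial. By \eqref{triangular}, $dh$ differs from $\sum\pa_ih*dx_i$ by a constant one-form. Associativity then gives $dh*v=0$, and therefore
\[
\pa_+\pa_-(hv)=\pa_+\pa_-(h*v)=0~.
\]
This is false. If $\om=\sum dx_i\w dy_i$, take $h=x_1^2$ and $v=\om^p\w dy_1\w\dots\w dy_{n-p}$. Then $\pa_+\pa_-(hv)$ is a nonzero multiple of $\om^p\w dx_1\w dy_2\w\dots\w dy_{n-p}$.
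\end{proof}

The range $p<n$ is exact, since for $p=n$ we have $\ell^-=0$ and \eqref{m3} vanishes. The third case also rules out any universal formula that uses an auxiliary metric or connection, because such a formula has constant coefficients on flat space.

\begin{rmk}\label{open}
Theorem \ref{nonassoc} does not cover a product for which, on every open set, functions fail to commute with exact one-forms and no Darboux chart makes the coefficients constant. We do not know whether such a product can be associative.
\end{rmk}

\appendix
\section{Lifting natural operators}\label{app}

Here we prove Lemma \ref{lift}. Our conventions are $\iota_{X_G}\om=dG$ and $\{G,h\}=X_Gh$. For a primitive $\lambda$ of $\om$, let $Z$ be the vector field with $\iota_Z\om=\lambda$. We use two results of Mathieu \cite{Mat}, which are recalled and strengthened in \cite[Section 1]{RS}.

\begin{thm}[Mathieu]\label{mathieu}
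On symplectic manifolds of dimension $2n$, every natural function-valued operator that is multilinear in at most $2n$ functions is a Poisson polynomial in them. A multilinear Poisson polynomial in at most $2n+1$ variables that vanishes as an operator is zero in the free Poisson algebra.
\end{thm}

\noindent{\it (1) The case $k\le n$.}

We may assume that $\bar A(G;h_1,\dots,h_r)\in\bar\N_k$ has degree $k-r$ in $G$ and takes values in $j$-forms. Its Lefschetz components are natural, so we may also assume that its values are primitive. After polarizing in $G$, the full symbol of $\bar A$ is a polynomial map from $k$ covectors to $j$-forms, equivariant under the symplectic group. By the first fundamental theorem of invariant theory, it is a combination, with scalar coefficients, of wedge products of these covectors and powers of $\om$. Primitivity forces $j\le k$ unless $\bar A=0$.

For further functions $y_1,\dots,y_j$, set
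\[
P(G;h;y)=\bar A(G;h)(X_{y_1},\dots,X_{y_j})~.
\]
The polarization of $P$ is multilinear in $k+j\le2n$ functions, so $P$ is a Poisson polynomial. It is alternating in the $h_i$, alternating in the $y_i$, and a derivation in each $y_i$. These are multilinear identities in at most $2n+1$ variables. By Theorem \ref{mathieu}, they hold in every Poisson algebra.

Given a primitive $\lambda$ on an open set $U$, consider $U\times\R\times\R_{>0}$, with extra coordinates $(s,t)$ and symplectic form $d\big(t(\lambda+ds)\big)$. On functions independent of $s$, its Poisson bracket is $t^{-1}$ times that of $U$. The function $\hat G=-ts$ has Hamiltonian vector field $Z+s\pa_s-t\pa_t$. Define
\[
A(\lambda;h)(X_{y_1},\dots,X_{y_j})=P(\hat G;h;y)\big|_{s=0,\ t=1}~.
\]
The right side is an alternating multiderivation in the $y_i$, so $A(\lambda;h)$ is a $j$-form. It is natural by construction.

Write $P$ as a sum of products of Lie monomials. A Lie monomial in $G$ alone is $G$ or zero. The terms with a factor $G$ vanish at $s=0$. They can also be omitted from $\bar A$, which is unchanged when a constant is added to $G$. In the remaining terms, $\hat G$ occurs only through the operator $\{\hat G,\,\cdot\,\}=Z-t\pa_t$, applied to functions independent of $s$. So $A$ is a polynomial of degree at most $k-r$ in the jets of $\lambda$, and its part of that degree comes from putting $Z$ in place of $X_G$. The derivatives of $\lambda$ are the $G_I$ up to additive constants. Hence the weight $k$ part of $A$ is $\bar A$.

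\medskip
\noindent{\it (2) The case of degree at most one.}

Here $\bar A$ is a function of $G$, a one-form depending on $G$, or a function $\bar A(G;h)$ linear in $h$. We straighten $G$, as in \cite{RS}. Near a point where $dG\ne0$, there is a Darboux chart with $G=x_1$ up to a constant. In it, $\bar A$ has constant coefficients and is invariant under the linear symplectic maps that fix $x_1$.

The only covectors fixed by these maps are the multiples of $dx_1$. The maps also act transitively on the covectors $\xi$ with a given nonzero value of $\xi(X_G)$, so an invariant polynomial in $\xi$ is a polynomial in $\xi(X_G)$. Thus $\bar A$ is a constant multiple of $1$, of $dG$, or of $X_G^{k-1}h$. This holds wherever $dG\ne0$, and hence for all jets of $G$. The required lifts are $1$, $\lambda$ and $Z^{k-1}h$. \qed

\end{document}
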